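\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage[british]{babel}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{EAC}{Exponential-Algebraic Closedness Conjecture}
\theoremstyle{definition}
\newtheorem{D}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Exponential-Algebraic Closedness for families of twisted varieties}
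\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Zilber's Exponential-Algebraic Closedness Conjecture, with Zariski dense solutions, for new families of varieties of arbitrary dimension. They arise by adjoining exponentials of algebraic functions to a system of exponential equations, and they include all free and rotund varieties whose additive projection is a curve. The method rests on a counting theorem for the solutions of an overdetermined system, which takes the place of Schanuel's Conjecture. As an application we solve triangular systems in any number of unknowns.
\end{abstract}

\maketitle

\section{Introduction}

Whether a system of polynomial equations has a complex solution is decided by the Nullstellensatz. No such criterion is known once the exponential function is allowed in the equations. It is expected that here too the answer can be read off from an algebraic variety.

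Write $G^N=\C^N\times(\C^*)^N$, with coordinates $(z,w)$, and call the points $(z,e^z)$ \emph{exponential points}. A system of exponential equations asks for the exponential points of a subvariety $V\subseteq G^N$. Zilber \cite{Z05} singled out two conditions on $V$, freeness and rotundity, which we recall in Section~\ref{notation}, and proposed the following.

\begin{EAC}
The exponential points of a free and rotund subvariety of $G^N$ are Zariski dense in it.
\end{EAC}

It is enough to treat varieties of dimension $N$. The conjecture is often stated with `non-empty' in place of `Zariski dense'. The two forms are equivalent, because an inequation $P\neq0$ can be written as an equation $e^u=P$ in a new unknown. Bays and Kirby \cite{BK} showed that the conjecture implies the quasiminimality of the complex exponential field.

Let $Z\subseteq\C^N$ be the \emph{additive projection} of $V$, that is, the Zariski closure of its image under $(z,w)\mapsto z$. Beyond the case $N=1$ (see \cite{Marker}), the available results concern three kinds of varieties.

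Brownawell and Masser \cite{BM} treated the case $Z=\C^N$ by Newton's method; see also \cite{DFT} and \cite{AKM}. Gallinaro \cite{Gal}, extending work of Zilber \cite{Z02}, treated the products $L\times W$ with $L$ a linear space, using tropical geometry. Both classes are stable under the addition of an equation $e^u=P$, so density holds in them. Mantova and Masser \cite{MM} proved that exponential points exist when $Z$ is a curve. This class is not stable, and as far as we know density was not established in it for $N\geq3$.

The difficulty is already visible in the system
\begin{equation}\label{first}
e^z+e^{z^2}=1,\qquad P(z,e^z,e^{z^3})\neq0,
\end{equation}
with $P$ an arbitrary non-zero polynomial. The equation confines $z$ to a discrete set, and no parameter is left with which to adjust $e^{z^3}$. One must therefore exclude infinitely many numerical coincidences. Such coincidences do occur for varieties that are not free: $e^{z^2/2\pi i}=1$ at every solution of $e^z=1$. Stronger genericity statements for solutions have been studied under Schanuel's Conjecture (see \cite{Marker}, \cite{DFT}, \cite{Bays}).

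In this article we exclude these coincidences unconditionally. We obtain:
\begin{itemize}
\item density for all free and rotund varieties whose additive projection is a curve;
\item density, after adjoining any number of exponentials of algebraic functions, for the free varieties of Brownawell and Masser and for a class of products containing those of Gallinaro with $L$ real;
\item solutions for triangular systems built from these blocks.
\end{itemize}

We first give a name to the operation of adjoining exponentials. For $n\le N$ write $z=(z',z'')$ and $w=(w',w'')$, where $z'$ and $w'$ consist of the first $n$ coordinates.

\begin{D}\label{twist}
Let $V\subseteq G^N$ be irreducible of dimension $N$, and let $V_0\subseteq G^n$ be the closure of its projection to $(z',w')$. We call $V$ a \emph{twist} of $V_0$ if $V$ is stable under multiplication of $w''$ by $(\C^*)^{N-n}$, and the coordinates of $z''$ on $V$ are algebraic over $\C(z')$. We allow $n=N$, and a preliminary change of coordinates in $\mathrm{GL}_N(\Z)$.
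\end{D}

\begin{D}
A \emph{real asymptotic cone} of an irreducible variety $Z\subseteq\C^n$ is the affine cone $C$ over an irreducible component of $\overline Z\setminus Z$, where $\overline Z$ is the closure in $\PP_n$, such that:
\begin{enumerate}[(i)]
\item at the general point of this component, $\overline Z$ is smooth and transverse to the hyperplane at infinity;
\item $C\cap\R^n$ is Zariski dense in $C$.
\end{enumerate}
\end{D}

For instance, a non-zero linear space defined over $\R$ is its own real asymptotic cone. Our main result is the following.

\begin{thm}\label{main}
Let $V\subseteq G^N$ be free and rotund, of dimension $N$. Then the exponential points are Zariski dense in $V$ in each of the following cases.
\begin{enumerate}[(a)]
\item $V$ is a twist of a subvariety of $G^n$ with additive projection $\C^n$.
\item The additive projection of $V$ is a curve.
\item $V$ is a twist of a product $Z_0\times W$, and $Z_0$ has a real asymptotic cone $C$ such that $C\times W$ is free and rotund.
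\end{enumerate}
\end{thm}

In (a) and (c) the additive projection of $V$ can be non-linear, with arbitrarily large dimension and codimension. No genericity is assumed for the coefficients. In terms of equations, case (a) contains the following statement.

\begin{cor}\label{concrete}
Let $g_1,\dots,g_n\in\C(z_1,\dots,z_n)^*$ be multiplicatively independent modulo $\C^*$. Let $h_1,\dots,h_m$ be rational functions such that $z_1,\dots,z_n,h_1,\dots,h_m$ are $\Q$-linearly independent modulo $\C$. Then, for every non-zero polynomial $P$, there is $z\in\C^n$ with
\[
e^{z_j}=g_j(z)\quad(1\le j\le n),\qquad P\bigl(z,e^{h_1(z)},\dots,e^{h_m(z)}\bigr)\neq0 .
\]
\end{cor}

Neither independence condition can be dropped, as the examples $g_1=1$, $h_1=z_1^2/2\pi i$ and $g_1=z_1$, $h_1=2z_1$ show. Density is what one needs in order to solve a system one block at a time, so Theorem~\ref{main} also gives new existence results (Corollary~\ref{tower}).

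These are partial results. We do not prove the conjecture in general, nor for all products $Z\times W$. Remark~\ref{limit} explains where the method stops.

Here is a sketch of the proof. To a solution $z$ we attach the integer vector recording the branch of the logarithm. For an overdetermined system these vectors lie on a set definable in an o-minimal structure. The Pila--Wilkie Theorem and Ax's Theorem then show that the solutions with $|z|\le R$ fall into $O(R^\eps)$ classes, on each of which some monomials in $w$ are constant (Theorem~\ref{count}). On a twist, a dimension count forces one of these monomials to involve only $w'$. Hence no information about the values of the new exponentials is needed. It is enough to construct exponential points of $V_0$ of which each class contains only a proportion $R^{-\delta}$.

The combination of point counting and functional transcendence comes from Pila and Zannier \cite{PZ}. It was applied to exponential sets by Pila \cite{P10}, and to points with only some rational coordinates by Habegger and Pila \cite{HP}. Our way of making Ax's Theorem uniform over analytic cells is close to that of Kirby and Zilber \cite{KZ}. The constructions of solutions in Sections~\ref{dominant} and~\ref{products} build on \cite{BM} and \cite{Gal}.

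Sections~\ref{notation} and~\ref{basic} collect notation and standard estimates. In Section~\ref{results} we state the counting theorem and deduce the main results from it. Section~\ref{proofcount} contains its proof. Sections~\ref{dominant}--\ref{products} give the estimates for the three families, and Section~\ref{examples} is devoted to examples.

\section{Notation and preliminaries}\label{notation}

\subsection{Free and rotund varieties}
Varieties are complex and are identified with their complex points. Let $\Lambda\subseteq\Z^N$ be a subgroup with basis $\lambda_1,\dots,\lambda_r$. We put
\[
z_\Lambda=(\lambda_j\cdot z)_j,\qquad w_\Lambda=(w^{\lambda_j})_j,\qquad
\pi_\Lambda(z,w)=(z_\Lambda,w_\Lambda)\in G^r .
\]
Nothing below depends on the basis. We call $\Lambda$ \emph{primitive} if $\Z^N/\Lambda$ has no torsion.

An irreducible variety $V\subseteq G^N$ is \emph{free} if neither $\lambda\cdot z$ nor $w^\lambda$ is constant on $V$ for any non-zero $\lambda\in\Z^N$. It is \emph{rotund} if $\dim\pi_\Lambda(V)\geq\rk\Lambda$ for every $\Lambda$. Both properties pass to the closure of $\pi_\Lambda(V)$.

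For a closed algebraic set $X\subseteq G^N$ we define
\[
X(\Lambda)=\bigl\{p\in X:\ \dim_p\bigl(X\cap\pi_\Lambda^{-1}(\pi_\Lambda(p))\bigr)\geq N-\rk\Lambda\bigr\}.
\]
This set is Zariski closed, by the semicontinuity of the dimension of fibres.

We shall use two results on the exponential. The first is a case of \cite[Theorem 3]{Ax}.

\begin{thm}[Ax]\label{ax}
Let $\ell_1,\dots,\ell_m$ be complex-valued analytic functions on a ball in $\R^k$ which are $\Q$-linearly independent modulo $\C$. Then
\[
\trdeg_\C\C(\ell_1,\dots,\ell_m,e^{\ell_1},\dots,e^{\ell_m})\geq m+\rk(d\ell_1,\dots,d\ell_m),
\]
the rank being taken over the field of fractions of the ring of analytic functions.
\end{thm}

The second is the main theorem of \cite{Gal}.

\begin{thm}[Gallinaro]\label{gal}
Let $L\subseteq\C^n$ be a linear subspace and $W\subseteq(\C^*)^n$ an irreducible variety. If $L\times W$ is free and rotund, then it contains an exponential point.
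\end{thm}

\subsection{Definable sets}
\emph{Definable} means definable with parameters in $\R_{\mathrm{an},\exp}$. This structure is o-minimal and has analytic cell decomposition \cite{DM}. The complex exponential is definable on every horizontal strip of finite width.

We need the Pila--Wilkie Theorem \cite{PW} in the following form, which is contained in \cite[Theorem 3.6]{P11}. By a \emph{block} of dimension $k$ we mean a definable set which has dimension $k$ at each of its points and is contained in a semialgebraic set of dimension $k$.

\begin{thm}[Pila--Wilkie, Pila]\label{pw}
Let $Y\subseteq\R^N$ be definable and let $\eps>0$. There are finitely many definable families of blocks contained in $Y$ such that, for every $R\geq1$, the integer points of $Y$ of norm at most $R$ are covered by $O(R^\eps)$ members of these families.
\end{thm}

\section{Basic estimates for lattice points}\label{basic}

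The two lemmas of this section are used only in Sections~\ref{dominant}--\ref{products}.

\begin{lem}\label{trivial}
In a definable family of subsets of $\R^n$ of dimension at most $e$, every member has $O(R^e)$ integer points of norm at most $R$. The constant depends only on the family.
\end{lem}

\begin{proof}
Every member is a union of a bounded number of cells. A cell of dimension at most $e$ is mapped injectively to $\R^e$ by a coordinate projection.
\end{proof}

\begin{lem}\label{lattice}
Let $Y\subsetneq\C^r$ be an irreducible variety of dimension $e\geq1$ on which no non-zero integral linear form is constant. Then every translate of $2\pi i\Z^r$ contains $O(R^{e-2/5})$ points of $Y$ of norm at most $R$. The constant depends only on $Y$.
\end{lem}

\begin{proof}
Move one of the points to the origin and divide by $2\pi i$. We must count the integer points of norm at most $R$ on a variety $Y'$ with the same dimension and degree as $Y$.

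If $Y'$ is not defined over $\Q$, these points lie in the intersection of $Y'$ with a different conjugate. This intersection has dimension at most $e-1$ and bounded degree, so Lemma~\ref{trivial} applies.

If $Y'$ is defined over $\Q$, the hypothesis shows that it is not linear, so its degree $D$ is at least~$2$. By the theorem of Bombieri and Pila \cite{BP}, extended to all dimensions in \cite{P95}, an irreducible variety of dimension $e$ and degree $D$ in $\C^r$ has $O_{r,D,\eps}(R^{e-1+1/D+\eps})$ integer points of norm at most~$R$. We take $\eps=1/10$.
\end{proof}

\section{Main results and consequences}\label{results}

We split the proof of Theorem~\ref{main} into a counting theorem, valid for every algebraic set, and a reduction from a twist to its base. The proof of the former is postponed to Section~\ref{proofcount}.

\begin{thm}[Counting Theorem]\label{count}
Let $X\subseteq G^N$ be a closed algebraic set and let $\eps>0$. There is a finite set $\LL$ of primitive subgroups of $\Z^N$ such that, for every $R\geq1$, the exponential points of $X$ with $|z|\le R$ are covered by $O(R^\eps)$ sets of the form
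\[
X(\Lambda)\cap\{w_\Lambda=\gamma\},\qquad\Lambda\in\LL,\quad\gamma\in(\C^*)^{\rk\Lambda}.
\]
\end{thm}

The next definition isolates what we need from the base.

\begin{D}\label{abundant}
An irreducible variety $V_0\subseteq G^n$ of dimension $n$ is \emph{abundant} if, for every polynomial $q(z)$ not identically zero on $V_0$, there are $\delta,\kappa>0$ with the following property. For every finite set $\LL_0$ of non-zero primitive subgroups of $\Z^n$, there are arbitrarily large $R$ and non-empty finite sets $S$ of exponential points of $V_0$ such that:
\begin{enumerate}[(i)]
\item $|z|\le R$ and $|q(z)|\geq R^{-\kappa}$ on $S$;
\item for $\Lambda\in\LL_0$, each fibre of $w_\Lambda$ contains at most $R^{-\delta}\#S$ points of $S\cap V_0(\Lambda)$.
\end{enumerate}
\end{D}

It is important that $\delta$ and $\kappa$ do not depend on $\LL_0$.

\begin{thm}[Reduction to the base]\label{reduction}
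Let $V\subseteq G^N$ be a free twist of an abundant variety $V_0\subseteq G^n$. Then the exponential points are Zariski dense in $V$.
\end{thm}

\begin{proof}
We have $V=V'\times(\C^*)^{N-n}$, where $V'$ is an irreducible variety of dimension $n$ with coordinates $(z,w')$. Choose a polynomial $q(z')$, not identically zero on $V_0$, such that the coordinates of $qz''$ on $V$ are integral over $\C[z']$. Over $\{q\neq0\}$ the map $V'\to V_0$ is finite and dominant, hence surjective. As $w''$ is unconstrained, every exponential point of $V_0$ with $q\neq0$ lifts to an exponential point of $V$.

Let $\delta$ and $\kappa$ be given by Definition~\ref{abundant}. By the equations of integral dependence there is $K\geq1$ such that, for large $R$, the lifts of points satisfying (i) have $|z|\le R^K$.

Suppose that all exponential points of $V$ lie in a closed subset $X\subsetneq V$. Apply Theorem~\ref{count} to $X$ with $\eps=\delta/2K$, and let $\LL$ be the resulting set. For $\Lambda\in\LL$ put
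\[
\Lambda_0=\Lambda\cap(\Z^n\times\{0\}),\qquad r=\rk\Lambda,\qquad r_0=\rk\Lambda_0 .
\]
Then $\Lambda_0$ is primitive in $\Z^n$. Let $p\in X(\Lambda)$ be a point with $q\neq0$, and let $p_0$ be its image in~$V_0$. We claim that
\begin{equation}\label{claim}
\Lambda_0\neq0\qquad\text{and}\qquad p_0\in V_0(\Lambda_0).
\end{equation}

There is an irreducible variety $F\subseteq X$ through $p$, of dimension at least $N-r$, on which $\pi_\Lambda$ is constant. Since $\dim X<N$, we have $r\geq1$. Consider a fibre of $F\cap\{q\neq0\}\to V_0$. On it $z''$ takes finitely many values. Moreover $w''$ satisfies $r-r_0$ independent monomial equations, because $\Lambda/\Lambda_0$ embeds in $\Z^{N-n}$. Hence the closure $F_0$ of the image of $F$ in $V_0$ satisfies
\[
\dim F_0\geq(N-r)-(N-n-r+r_0)=n-r_0 .
\]
It contains $p_0$, and $\pi_{\Lambda_0}$ is constant on it. So $p_0\in V_0(\Lambda_0)$. If $r_0=0$, the image of $F$ in $V'$ has dimension $n$ and is therefore dense. Then $z_\Lambda$ is constant on $V$, contrary to freeness. This proves \eqref{claim}.

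Let $\LL_0$ consist of the non-zero groups $\Lambda_0$, take $R$ and $S$ as in Definition~\ref{abundant}, and lift each point of $S$. The lifts are covered by $O(R^{K\eps})$ of the sets in Theorem~\ref{count}. By \eqref{claim} and (ii), each of these sets contains at most $R^{-\delta}\#S$ lifts. Thus $\#S=O(R^{-\delta/2}\#S)$, which is impossible for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In cases (a) and (c) the base is abundant, by Propositions~\ref{propa} and~\ref{propc}.

In case (b), change coordinates so that the connected stabiliser of $V$ in $(\C^*)^N$ is $\{1\}\times(\C^*)^{N-n}$. We have $n\geq1$, since $\dim V=N$ and $z$ is not constant. By freeness $z'$ is not constant, so $z''$ is algebraic over $\C(z')$. Thus $V$ is a twist of a free variety $V_0$ with finite stabiliser whose additive projection is a curve. This variety is abundant by Proposition~\ref{propb}.

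In all cases Theorem~\ref{reduction} applies.
\end{proof}

Corollary~\ref{concrete} follows by applying Proposition~\ref{propa} and Theorem~\ref{reduction} to the closure of the set of points $(z,h(z),g(z),u)$ with $u\in(\C^*)^m$. This variety is free by the hypotheses.

We can now put several blocks on top of one another.

\begin{cor}\label{tower}
Let $V\subseteq G^N$ be irreducible, let $0=n_0<n_1<\dots<n_s=N$, and let $V^{(j)}$ be the closure of the projection of $V$ to $G^{n_j}$. Suppose that $\dim V^{(j)}=n_j$ for all $j$. Suppose also that, over a dense open subset of $V^{(j-1)}$, every fibre of $V^{(j)}\to V^{(j-1)}$ has a component which either satisfies the hypotheses of Theorem~\ref{main} or has additive projection $\C^{n_j-n_{j-1}}$. Then the exponential points are Zariski dense in $V$.
\end{cor}

\begin{proof}
We argue by induction on $j$. Let $X\subsetneq V^{(j)}$ be closed. Over a dense open subset of $V^{(j-1)}$, the fibres of $V^{(j)}$ have pure dimension $n_j-n_{j-1}$ and those of $X$ have smaller dimension. By induction there is an exponential point in this open set over which the hypothesis holds. The given component of the fibre has an exponential point outside $X$, by Theorem~\ref{main} or by Lemma~\ref{newton}.
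\end{proof}

\section{The proof of the Counting Theorem}\label{proofcount}

For $y\in\R^N$ and $\ell\in\C^N$ put
\[
\rho(y,\ell)=(\ell+2\pi iy,\ e^\ell)\in G^N .
\]
The set
\[
\widetilde X=\{(y,\ell):\ 0\le\Im\ell_j<2\pi\text{ for all }j,\ \ \rho(y,\ell)\in X\}
\]
is definable. Every exponential point of $X$ with $|z|\le R$ equals $\rho(y,\ell)$ for some $(y,\ell)\in\widetilde X$ with $y\in\Z^N$ and $|y|=O(R)$.

\subsection{A bound for the dimension of the fibres}

\begin{lem}\label{key}
Let $M\subseteq\widetilde X$ be a connected real analytic manifold. Suppose that $y(M)$ lies in a semialgebraic set of dimension $k$, and that $dy$ has rank $k$ somewhere on $M$. Let
\[
\Lambda=\{\lambda\in\Z^N:\ \lambda\cdot\ell\text{ is constant on }M\}.
\]
Then $\rho(M)\subseteq X(\Lambda)$.
\end{lem}

\begin{proof}
Put $r=\rk\Lambda$; we may assume $r<N$. We regard $y$, $\ell$ and $(z,w)=\rho(y,\ell)$ as functions on a coordinate ball in $M$. By analytic continuation this changes neither $\Lambda$ nor the algebraic relations among these functions.

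Let $a=\rk(d\ell)$ and $b=\rk(d\ell,dy)$, so that $b\geq k$. Theorem~\ref{ax} gives
\[
\trdeg_\C\C(\ell,w)\geq N-r+a .
\]
The differentials of all elements of $\C(\ell,w)$ lie in the span of the $d\ell_j$. There are $b-a$ coordinates of $y$ whose differentials are independent modulo this span, and these coordinates are algebraically independent over $\C(\ell,w)$. Hence
\[
\trdeg_\C\C(y,\ell,w)\geq N-r+k .
\]
Now $\trdeg_\C\C(y)\le k$ and $\C(y,\ell,w)=\C(y,z,w)$. So $(z,w)$ has transcendence degree at least $N-r$ over $\C(y)$.

For $\lambda\in\Lambda$, both $w^\lambda$ and $\lambda\cdot z-2\pi i\,\lambda\cdot y$ are constant. Thus $\C(z_\Lambda,w_\Lambda)\subseteq\C(y)$, and therefore
\[
\trdeg\bigl(\C(z,w)/\C(z_\Lambda,w_\Lambda)\bigr)\geq N-r .
\]
The Zariski closure of $\rho(M)$ is an irreducible subvariety of $X$ with function field $\C(z,w)$. All fibres of $\pi_\Lambda$ on it consequently have dimension at least $N-r$ at every point.
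\end{proof}

\subsection{The auxiliary subgroups}
Next we show that one subgroup serves for a whole analytic family.

\begin{lem}\label{family}
Let $\CC$ be an analytic cell with coordinates $(s,y,\ell)$, in this order. Suppose that each non-empty fibre $\CC_s$ satisfies the hypotheses of Lemma~\ref{key}. Then there is a primitive subgroup $\Lambda$ such that, for every $s$, we have $\rho(\CC_s)\subseteq X(\Lambda)$ and $w_\Lambda$ is constant on $\rho(\CC_s)$.
\end{lem}

\begin{proof}
Let $\Lambda$ consist of those $\lambda\in\Z^N$ for which $\lambda\cdot\ell$ is constant on every fibre. It is primitive, and the second assertion is clear.

For $\lambda\notin\Lambda$, the differential of $\lambda\cdot\ell$ along the fibres is analytic and not identically zero on the connected manifold $\CC$. Its zero set is therefore closed and nowhere dense. By Baire's Theorem, the points outside all these zero sets are dense in $\CC$. For the fibre through such a point, the group of Lemma~\ref{key} is exactly $\Lambda$, so $\rho$ maps the point into $X(\Lambda)$. Since $X(\Lambda)$ is closed, the same holds for every point of $\CC$.
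\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{count}}
Decompose $\widetilde X$ into cells, with the coordinates $y$ placed first. It is enough to treat one cell $A$. Let $Y$ be its projection to $\R^N$. Then $A$ is definably homeomorphic over $Y$ to $Y\times\R^e$, for some $e\geq0$.

Apply Theorem~\ref{pw} to $Y$. After subdividing the families, we may assume that the blocks in each family have the same dimension. Let $(B_s)$ be one of the families, with blocks of dimension $k$, and put
\[
P_s=A\cap(B_s\times\C^N).
\]
This set has dimension $k+e$ at each of its points.

Take an analytic cell decomposition of the total space of the family $(P_s)$, with the coordinates $s$ placed first. Keep only the cells $\CC$ whose fibres have dimension $k+e$. For every $s$, the fibres $\CC_s$ of these finitely many cells have dense union in $P_s$. The fibres of $y$ on $\CC_s$ have dimension at most $e$, so $y(\CC_s)\subseteq B_s$ has dimension $k$. Hence $dy$ has rank $k$ somewhere on $\CC_s$, and Lemma~\ref{family} attaches a subgroup $\Lambda$ to $\CC$.

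By continuity, $\rho$ maps the closure of $\CC_s$ into a single set $X(\Lambda)\cap\{w_\Lambda=\gamma\}$. So $\rho(P_s)$ is covered by a bounded number of such sets. Let $\LL$ consist of the subgroups obtained from all the cells and all the families. Since the integer points of $Y$ of norm $O(R)$ lie in $O(R^\eps)$ blocks, the theorem follows. \qed

\section{Estimates for varieties with dominant projection}\label{dominant}

The solutions in the following lemma are those of Brownawell and Masser \cite{BM}. We recall their construction because we need to know how they are distributed.

\begin{lem}\label{newton}
Let $V_0\subseteq G^n$ be irreducible of dimension $n$, with additive projection $\C^n$, and let $q(z)$ be a non-zero polynomial. For all large $R$ there is a set $S$ of exponential points of $V_0$ such that:
\begin{enumerate}[(i)]
\item $\#S\gg R^n$, and on $S$ we have $|z|\le R$ and $|q(z)|\geq R^{-1}$;
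\item for every non-constant regular function $f$ on $V_0$, each fibre of $f$ contains $O_f(R^{n-1})$ points of~$S$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a non-zero polynomial $q_1$ such that $V_0\to\C^n$ is a finite unramified covering over $\{q_1\neq0\}$. Choose $u\in i\R^n$ with $|u|=1/2$ at which the leading form of $qq_1$ does not vanish. For a small $\eta>0$ and $j=1,2,3$, let $B_j$ be the closed ball with centre $Ru$ and radius $j\eta R$. For large $R$, both $|q|$ and $|q_1|$ are at least $R^{-1}$ on $B_3$.

Let $w=g(z)$ be a branch of $V_0$ over $B_3$. The functions $w_j^{\pm1}$ are integral over $\C[z,1/q_1]$, so $\log|g_j|=O(\log R)$. Along a segment, the real and imaginary parts of $g_j$ are semialgebraic of bounded complexity, so they change sign a bounded number of times. Hence $g$ has a holomorphic logarithm $H$ on $B_3$ with $\Im H=O(1)$ and $H=O(\log R)$. By Cauchy's inequalities, $dH=O(R^{-1}\log R)$ on $B_2$.

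For $k\in\C^n$ with $2\pi ik\in B_1$, the map $z\mapsto2\pi ik+H(z)$ is therefore a contraction of $B_2$. Its fixed point $z(k)$ is an injective holomorphic function of $k$. Let $S$ consist of the points $(z(k),g(z(k)))$ with $k\in\Z^n$. These are exponential points, and (i) holds.

The function $k\mapsto f\bigl(z(k),g(z(k))\bigr)$ is holomorphic and not constant, so its fibres meet $\R^n$ in sets with empty interior. Since $\Im H$ is bounded, these sets belong to a single definable family as $R$ and the fibre vary. Lemma~\ref{trivial} gives (ii).
\end{proof}

\begin{propo}\label{propa}
A free variety $V_0\subseteq G^n$ of dimension $n$ with additive projection $\C^n$ is abundant.
\end{propo}

\begin{proof}
For each $\Lambda\in\LL_0$, apply Lemma~\ref{newton} with $f=w^\lambda$, where $0\neq\lambda\in\Lambda$. We may take $\kappa=1$ and $\delta=1/2$.
\end{proof}

\section{Estimates for varieties over a curve}\label{curves}

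Here the solutions come from a classical argument with Hadamard's factorisation.

\begin{propo}\label{propb}
Let $V_0\subseteq G^n$ be a free variety of dimension $n$ with finite stabiliser in $(\C^*)^n$. If its additive projection $Z$ is a curve, then $V_0$ is abundant.
\end{propo}

\begin{proof}
Over a dense open subset of $Z$, the variety $V_0$ is defined by one equation
\[
F(z,w)=\sum_{\alpha\in A}c_\alpha(z)w^\alpha=0,\qquad c_\alpha\in\C(Z)^* .
\]
As the stabiliser is finite, the differences of the elements of $A$ span $\Q^n$.

Choose a branch of $Z$ at infinity, with local parameter $1/t$. On it $z(t)=p(t)+O(1)$, where $p$ is a vector of polynomials without constant term. Let $bt^\nu$ be the leading term of $p$, with $b\neq0$ and $\nu\geq1$. The numbers $\alpha\cdot b$ are not all equal. Collecting the terms with the same polynomial $\alpha\cdot p$, we write
\[
f(t):=F\bigl(z(t),e^{z(t)}\bigr)=\sum_{j=1}^m C_j(t)e^{P_j(t)}\qquad(|t|\geq t_0).
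\]
Here the $P_j$ are distinct polynomials without constant term, and the $C_j$ are meromorphic at infinity. By freeness and Theorem~\ref{ax}, the functions $e^{z_1},\dots,e^{z_n}$ are algebraically independent over $\C(Z)$. So no $C_j$ vanishes identically. Let $\beta_j$ be the coefficient of $t^\nu$ in $P_j$. The $\beta_j$ are not all equal.

\medskip
{\bf A lower bound for the number of solutions.}
We claim that, for arbitrarily large $r$, the function $f$ has at least $r^{9\nu/10}$ zeros with $t_0\le|t|\le r$, counted with multiplicity.

Otherwise the canonical product $\Pi$ of these zeros has order less than $\nu$. Write $f=t^k\Pi e^h$, with $k\in\Z$ and $h$ holomorphic for $|t|>t_0$. The minimum modulus theorem for $\Pi$ gives $\Re h\le O(r^\nu)$ on a sequence of circles $|t|=r\to\infty$. Hence the Laurent series of $h$ has no term of degree greater than $\nu$. So, for some $\beta\in\C$,
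\[
\log|f(t)|\le\Re(\beta t^\nu)+o(|t|^\nu).
\]
On all but finitely many rays one term of $f$ dominates the others, and there
\[
\log|f(t)|=\max_j\Re(\beta_jt^\nu)+o(|t|^\nu).
\]
It follows that $\Re((\beta_j-\beta)t^\nu)\le0$ for all $t$ and $j$. Then every $\beta_j$ equals $\beta$, a contradiction.

The Wronskian of the functions $C_je^{P_j}$ is $e^{P_1+\dots+P_m}$ times a non-zero function meromorphic at infinity. So it has no large zeros, and the large zeros of $f$ have multiplicity less than $m$. Moreover $t\mapsto z(t)$ is injective for large $|t|$, and $|z(t)|\asymp|t|^\nu$. Discarding finitely many zeros, we obtain for arbitrarily large $R$ a set $S$ of exponential points with
\[
\#S\gg R^{9/10}\qquad\text{and}\qquad |z|\le R .
\]
For a given $q$, the function $q(z(t))$ is meromorphic at infinity and non-zero. Hence condition (i) of Definition~\ref{abundant} holds, with $\kappa$ depending only on $q$ and the branch.

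\medskip
{\bf An upper bound for the fibres.}
Let $\Lambda\neq0$ be primitive. Suppose first that $\rk\Lambda\geq2$. On a fibre of $w_\Lambda$, the values of $z_\Lambda$ at exponential points lie in one translate of $2\pi i\Z^{\rk\Lambda}$. By freeness, $z_\Lambda$ has fibres of bounded size on $Z$, and Lemma~\ref{lattice} applies to the closure of its image. So a fibre of $w_\Lambda$ contains $O(R^{3/5})$ points of $S$.

Suppose now that $\Lambda=\Z\lambda$. If $(z,w)\in S\cap V_0(\Lambda)$ and $w^\lambda=\gamma$, then $F(z,\cdot)$ vanishes on the whole irreducible hypersurface $\{w^\lambda=\gamma\}$. For fixed $\gamma$ this is an algebraic condition on $z\in Z$, of degree bounded independently of $\gamma$. It does not hold identically, for then $w^\lambda$ would be constant on $V_0$. So it holds at $O(1)$ points.

Condition (ii) follows with $\delta=1/4$.
\end{proof}

\section{Estimates for products}\label{products}

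We begin with two standard consequences of the results of Section~\ref{notation}. For the first, compare \cite{Kirby}. We identify the tangent spaces of $(\C^*)^n$ with $\C^n$ by means of the forms $dw_j/w_j$.

\begin{lem}\label{transverse}
Let $C\times W\subseteq G^n$ be rotund of dimension $n$. Then $T_bC\oplus T_wW=\C^n$ for general $(b,w)\in C\times W$.
\end{lem}

\begin{proof}
Suppose not. Choose a very general point of $C\times W$. There the fibre of every $\pi_\Lambda$ has dimension at most $n-\rk\Lambda$, by rotundity. The map $(z,w)\mapsto we^{-z}$ has rank less than $n$, so it is constant on a germ of a curve through the point. Let $\Lambda$ consist of the integral linear forms in $z$ which are constant on this germ. By Theorem~\ref{ax}, the Zariski closure of the germ has dimension at least $n-\rk\Lambda+1$. But it lies in a fibre of $\pi_\Lambda$, a contradiction.
\end{proof}

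\begin{lem}\label{onto}
Let $L\times W\subseteq G^n$ be free, with $L$ linear. Let $W^\circ\subseteq W$ be a dense Zariski open set of smooth points at which $L\oplus T_wW=\C^n$. Then
\[
L\times W^\circ\to(\C^*)^n,\qquad(\zeta,w)\mapsto we^{-\zeta},
\]
is a surjective local biholomorphism.
\end{lem}

\begin{proof}
Only surjectivity needs a proof. Choose a Laurent polynomial $P$ which vanishes on $W\setminus W^\circ$ and at some point of $W$, but not on all of $W$. Given $a\in(\C^*)^n$, put
\[
W^+=\{(a^{-1}w,P(w)):\ w\in W,\ P(w)\neq0\}.
\]
The variety $(L\times\C)\times W^+$ is free, since $P$ has a zero on $W$. It is rotund, since the tangent spaces of its two factors span $\C^{n+1}$. By Theorem~\ref{gal} it has an exponential point, and this gives a preimage of $a$.
\end{proof}

\begin{propo}\label{propc}
Let $V_0=Z\times W\subseteq G^n$ be free and rotund, of dimension $n$. Suppose that $Z$ has a real asymptotic cone $C$ such that $C\times W$ is free and rotund. Then $V_0$ is abundant.
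\end{propo}

\begin{proof}
Let $d=\dim Z$, and fix $q$ and $\LL_0$. We write $Z_\Lambda$, $C_\Lambda$ and $W_\Lambda$ for the closures of the images of $Z$, $C$ and $W$ under $z_\Lambda$ or $w_\Lambda$. Let $E\subsetneq Z$ be a closed set containing the zeros of $q$ and the points where some $z_\Lambda$, with $\Lambda\in\LL_0$, has a fibre of more than the generic dimension.

\medskip
{\bf The choice of a direction.}
The set $C\cap i\R^n$ is Zariski dense in $C$. So it contains a real manifold of dimension $d$ which meets every proper subvariety of $C$ in a nowhere dense set. We may therefore choose a smooth point $b\in C\cap i\R^n$, with $|b|=1/2$, such that:
\begin{itemize}
\item the coordinates of $b$ are linearly independent over $\Q$;
\item $\overline Z$ is smooth and transverse to the hyperplane at infinity at $[b]$, and $[b]\notin\overline E$;
\item $L=T_bC$ is complementary to the general tangent space of $W$ (Lemma~\ref{transverse});
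\item for $\Lambda\in\LL_0$, the map $z_\Lambda$ on $C$ has rank $\dim C_\Lambda$ at $b$.
\end{itemize}
The space $L$ is defined over $\R$. It contains $b$, so $L\times W$ is free. Let $W^\circ$ be as in Lemma~\ref{onto}. Shrink it so that, for $\Lambda\in\LL_0$, the fibres of $w_\Lambda$ have the generic dimension at all its points.

Writing $C$ locally as a graph over $L$, we get a holomorphic chart $\chi$ from a neighbourhood of $0$ in $L$ to $C$. It satisfies $\chi(0)=b$ and $d\chi(0)=\mathrm{id}$, and it maps $L\cap i\R^n$ into $i\R^n$. By transversality at infinity, $\chi$ extends to a holomorphic map $\varphi(x,s)$, defined near $(0,0)$, with
\[
\varphi(x,0)=\chi(x),\qquad s^{-1}\varphi(x,s)\in Z\setminus E\quad(s\neq0).
\]
Put $v=\partial_s\varphi(0,0)$.

\medskip
{\bf A lower bound for the number of solutions.}
For small $x\in L\cap i\R^n$, large $R$ and bounded $\zeta\in L$, consider the point
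\[
z_{x,R}(\zeta)=R\,\varphi(x+\zeta/R,\,1/R)=R\chi(x)+\zeta+v+O(|x|+1/R)
\]
of $Z$. The equation $w=e^{z_{x,R}(\zeta)}$ can be written as
\begin{equation}\label{perturbed}
w\exp\bigl(R\chi(x)-z_{x,R}(\zeta)\bigr)=e^{R\chi(x)} .
\end{equation}
Its right hand side lies in the compact torus $(S^1)^n$. As $x\to0$ and $R\to\infty$, its left hand side converges to $we^{-\zeta-v}$, locally uniformly on $L\times W^\circ$.

By Lemma~\ref{onto}, there are finitely many relatively compact open subsets of $L\times W^\circ$ on which this limit map is biholomorphic and whose images cover $(S^1)^n$. Their images still cover $(S^1)^n$ after a small perturbation of the map. Hence there is $\eta>0$ such that, for $|x|\le\eta$ and $R\geq1/\eta$, equation \eqref{perturbed} has a solution in a fixed compact subset of $L\times W^\circ$. It gives an exponential point with
\begin{equation}\label{location}
z=R\chi(x)+O(1),\qquad z\notin E,\qquad w\in W^\circ .
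\end{equation}

Let $Rx$ run through a sufficiently coarse fixed lattice in $L\cap i\R^n$. Then these points are distinct, and they form a set $S$ with $\#S\gg R^d$. For small $\eta$ they satisfy $|z|\le R$ and $|q(z)|\asymp R^{-\mu}$, where $\mu$ is the order of $q$ along the component at infinity that defines $C$. This gives condition~(i) of Definition~\ref{abundant}, with $\kappa=|\mu|+1$.

\medskip
{\bf An upper bound for the fibres.}
Let $\Lambda\in\LL_0$ have rank $r$, and suppose that $S$ meets $V_0(\Lambda)$. By \eqref{location}, the fibres of $\pi_\Lambda$ have the generic dimension at the points of $S$. Together with the rotundity of $C\times W$, this gives
\[
\dim Z_\Lambda+\dim W_\Lambda\le r\le\dim C_\Lambda+\dim W_\Lambda .
\]
As $L$ is a limit of tangent spaces of $Z$, we also have $\dim C_\Lambda\le\dim Z_\Lambda$. So these two dimensions have a common value $e$, and by freeness $1\le e<r$.

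By Lemma~\ref{lattice} applied to $Z_\Lambda$, the map $z_\Lambda$ takes $O(R^{e-2/5})$ values at the points of $S$ in one fibre of $w_\Lambda$. By \eqref{location}, each value determines $\chi(x)_\Lambda$ up to $O(1/R)$. Near $0$ the map $x\mapsto\chi(x)_\Lambda$ has constant rank $e$ on $L\cap i\R^n$. So, if $\eta$ is small, each value is taken at $O(R^{d-e})$ points of $S$.

A fibre of $w_\Lambda$ thus contains $O(R^{d-2/5})$ points of $S$, and condition (ii) holds with $\delta=1/3$.
\end{proof}

\section{Exponential points on explicit varieties}\label{examples}

We give one example for each family.

\begin{example}
Let $m\geq3$, and let $V\subseteq G^m$ be defined by $z_j=z_1^j$ for $2\le j\le m$ and by $w_1+w_2=1$. It is free and rotund. By Theorem~\ref{main}(b), as $z$ runs through the solutions of $e^z+e^{z^2}=1$, the points
\[
\bigl(z,\,e^z,\,e^{z^3},\,e^{z^4},\dots,e^{z^m}\bigr)
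\]
are Zariski dense in $\C^m$. In particular \eqref{first} is solvable for every non-zero $P$.
\end{example}

\begin{example}
Let $P_1,\dots,P_s$ be arbitrary non-zero polynomials, where $P_j$ has $2j-2$ variables. Then the system
\[
e^{x_j}=x_j\,P_j\bigl(x_1,\dots,x_{j-1},e^{x_1^2},\dots,e^{x_{j-1}^2}\bigr)\qquad(1\le j\le s)
\]
has infinitely many solutions. Indeed, over $\{P_j\neq0\}$ the $j$-th fibre of the associated subvariety of $G^{2s}$ consists of the points $(x,x^2,cx,u)$, for a constant $c\neq0$. Theorem~\ref{main}(a) covers this fibre, so Corollary~\ref{tower} applies. Here the additive projection is a product of $s$ parabolas.
\end{example}

\begin{example}
Let $Z_0$ be the surface $x^2+y^2-t^2=1$, and let $W$ be the curve with points $(w,1-w,2-w)$. The cone $C\colon x^2+y^2=t^2$ is a real asymptotic cone of $Z_0$. The product $C\times W$ is free. It is rotund, because $\dim C_\Lambda\geq\rk\Lambda-1$ and $\dim W_\Lambda=1$ for $\Lambda\neq0$. Apply Theorem~\ref{main}(c) to the twist by the functions $xy$ and $xyt$. We find that, for every non-zero polynomial $P$, the system
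\[
x^2+y^2-t^2=1,\qquad e^x+e^y=1,\qquad e^x+e^t=2,\qquad e^u=P\bigl(x,y,e^x,e^{xy},e^{xyt}\bigr)
\]
has a solution.
\end{example}

\begin{remark}\label{limit}
Two obstacles separate these results from the full conjecture. The first is that we can prove abundance only for the three families above. The second is that Theorem~\ref{reduction} needs the new exponents to have polynomial size in $R$. This can fail if $z''$ is allowed to depend on $w'$, as happens for iterated exponentials. The integer vectors to be counted may then be exponentially large, and Theorem~\ref{count} gives no information.
\end{remark}

\begin{thebibliography}{AKM23}

\bibitem[AKM23]{AKM} V. Aslanyan, J. Kirby and V. Mantova, \emph{A geometric approach to some systems of exponential equations}, Int. Math. Res. Not. IMRN (2023), 4046--4081.

\bibitem[Ax71]{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

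\bibitem[Bay26]{Bays} M. Bays, \emph{SEAC from EAC modulo Schanuel: reduction to algebraic exponentials}, arXiv:2610.27963 (2026).

\bibitem[BK18]{BK} M. Bays and J. Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory \textbf{12} (2018), 493--549.

\bibitem[BP89]{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[BM17]{BM} W. D. Brownawell and D. W. Masser, \emph{Zero estimates with moving targets}, J. Lond. Math. Soc. (2) \textbf{95} (2017), 441--454.

\bibitem[DFT18]{DFT} P. D'Aquino, A. Fornasiero and G. Terzo, \emph{Generic solutions of equations with iterated exponentials}, Trans. Amer. Math. Soc. \textbf{370} (2018), 1393--1407.

\bibitem[DM94]{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

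\bibitem[Gal23]{Gal} F. P. Gallinaro, \emph{Exponential sums equations and tropical geometry}, Selecta Math. (N.S.) \textbf{29} (2023), Paper No. 49.

\bibitem[HP16]{HP} P. Habegger and J. Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 813--858.

\bibitem[Kir19]{Kirby} J. Kirby, \emph{Blurred complex exponentiation}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No. 72.

\bibitem[KZ06]{KZ} J. Kirby and B. Zilber, \emph{The uniform Schanuel conjecture over the real numbers}, Bull. London Math. Soc. \textbf{38} (2006), 568--570.

\bibitem[MM24]{MM} V. Mantova and D. Masser, \emph{Polynomial-exponential equations -- some new cases of solvability}, Proc. Lond. Math. Soc. (3) \textbf{129} (2024).

\bibitem[Mar06]{Marker} D. Marker, \emph{A remark on Zilber's pseudoexponentiation}, J. Symbolic Logic \textbf{71} (2006), 791--798.

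\bibitem[Pil95]{P95} J. Pila, \emph{Density of integral and rational points on varieties}, Ast\'erisque \textbf{228} (1995), 183--187.

\bibitem[Pil10]{P10} J. Pila, \emph{Counting rational points on a certain exponential-algebraic surface}, Ann. Inst. Fourier \textbf{60} (2010), 489--514.

\bibitem[Pil11]{P11} J. Pila, \emph{O-minimality and the Andr\'e--Oort conjecture for $\C^n$}, Ann. of Math. (2) \textbf{173} (2011), 1779--1840.

\bibitem[PW06]{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem[PZ08]{PZ} J. Pila and U. Zannier, \emph{Rational points in periodic analytic sets and the Manin--Mumford conjecture}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{19} (2008), 149--162.

\bibitem[Zil02]{Z02} B. Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. (2) \textbf{65} (2002), 27--44.

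\bibitem[Zil05]{Z05} B. Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic \textbf{132} (2005), 67--95.

\end{thebibliography}
\end{document}
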